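# The Choi–Davidson counterexample from one orthogonality relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi and Davidson found four commuting $3\times3$ contractions that do not dilate to commuting isometries. We prove their theorem, for all values of its parameters, by applying each isometry to one pair of orthogonal vectors. This forces a single inner product to equal both $1$ and $-1$. The proof uses no minimal dilation, derives no operator identities and quotes no theorem. In a separate section, the same identity gives an exact dilation criterion, from which we recover their two positive results.

## 1. The theorem and its known proofs

Inner products are linear in the first variable, and $vf^*$ denotes the operator $x\mapsto\langle x,f\rangle v$.

Let $H=\mathbb C^3$ have orthonormal basis $f,e_1,e_2$. Fix $\theta_1,\theta_2\in(0,\pi/2)$, write $c_k=\cos\theta_k$ and $s_k=\sin\theta_k$, and put

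$$
v_1=e_1,\qquad v_2=e_2,\qquad v_3=c_1e_1+s_1e_2,\qquad v_4=c_2e_1+is_2e_2 .
$$

The operators $A_j=v_jf^*$ have norm one. They commute because all products $A_jA_k$ vanish.

An operator $S$ on a Hilbert space $K\supseteq H$ is a *coextension* of $A$ if it has the form $\left[\begin{smallmatrix}A&0\\ *&*\end{smallmatrix}\right]$ on $H\oplus H^\perp$. We write $P_H$ for the orthogonal projection onto $H$.

**Theorem 1** (Choi–Davidson [2, Theorem 2.1 and Remark 2.3]). *There are no commuting isometries $S_1,\dots,S_4$ on a Hilbert space $K\supseteq H$ with $P_HS_j|_H=A_j$ for all $j$. In particular, $A_1,\dots,A_4$ have no commuting isometric coextensions.*

Choi and Davidson share the credit for the example with Y. Zhong. The first commuting contractions without a dilation were found by Parrott [7]. See Shalit's survey [8, §3] for the history.

I know of three routes to Theorem 1 in the literature.

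1. **The original proof** [2, §2]. Replace $K$ by the smallest invariant subspace containing $H$. Propagate the linear relations among the $v_j$ through all monomials in the $S_j$, obtaining $S_3=c_1S_1+s_1S_2$ and $S_4=c_2S_1+is_2S_2$ on $K$. Expand $S_3^*S_3$ and $S_4^*S_4$ to get $S_2^*S_1=0$. Finally, use the fact that isometries with orthogonal ranges cannot commute.

2. **A matrix polynomial** [2, Proposition 3.3]. A compactness argument shows that an explicit polynomial violates the matrix von Neumann inequality. Theorem 1 then follows from the Itô–Brehmer extension of commuting isometries to commuting unitaries and the spectral theorem.

3. **Extreme correlation matrices.** By the same two theorems, a dilation would make the Gram matrix of the $v_j$ an average of rank-one correlation matrices. But it is an extreme correlation matrix of rank two. The necessary facts are in [3, 6] and in Dykema–Juschenko [4, §2], where essentially these four vectors appear with $\theta_1=\theta_2=\pi/4$.

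The first is the simplest of these. The contribution of this paper is the following shorter and more elementary proof.

## 2. The proof

*Proof of Theorem 1.* Suppose the $S_j$ exist. The unit vector $S_jf$ projects onto the unit vector $v_j$, so $S_jf=v_j$. Commutativity then gives $S_kv_j=S_jv_k$, and hence

$$
\langle S_1v_j,S_2v_j\rangle=\langle S_je_1,S_je_2\rangle=0\qquad(j=1,2,3,4). \tag{1}
$$

Also $\langle S_1e_2,S_2e_1\rangle=1$, because $S_1e_2=S_2e_1$. Put $w=\langle S_1e_1,S_2e_2\rangle$ and expand the left side of (1) for $j=3,4$. The diagonal terms vanish by (1) for $j=1,2$, leaving

$$
c_1s_1(1+w)=0\qquad\text{and}\qquad ic_2s_2(1-w)=0 .
$$

Thus $w=-1$ and $w=1$, a contradiction. $\blacksquare$

### What is new

Two ingredients are shared with [2]. One is the observation $S_jf=v_j$, a device that goes back to Parrott. The other is the use of one real and one imaginary cross term, which is built into the example.

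The new step is (1). Exchanging the roles of operator and vector eliminates $S_3$ and $S_4$ at once and leaves two linear equations in one complex number. It removes three steps of the original proof:

- the reduction to a minimal dilation space;
- the propagation and density argument that turns relations at $f$ into operator identities;
- the fact that isometries with orthogonal ranges cannot commute.

The remaining step, the calculation of $S_3^*S_3$ and $S_4^*S_4$, is replaced by the expansion of two inner products. No adjoint of an $S_j$ appears.

The proof also needs less than Theorem 1 assumes. The propagation argument uses commutativity along the entire orbit of $f$, whereas we use it only at $f$. We have therefore proved the following stronger statement.

> There are no isometries $S_1,\dots,S_4$ on $K\supseteq H$, commuting or not, such that $P_HS_jf=v_j$ and $S_kS_jf=S_jS_kf$ for $k=1,2$ and $j=1,\dots,4$.

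## 3. Complement: the identity detects the only obstruction

Nothing in this section is needed for Theorem 1. We show that (1) leads to an exact criterion, and we use that criterion to recover the other assertions in the abstract of [2].

Let $f\in H=\mathbb C^3$ be a unit vector, let $E=f^\perp\cong\mathbb C^2$, and now let $v_1,\dots,v_n\in E$ be arbitrary. Consider the condition

$$
\text{there is a nonzero operator $Q$ on $E$ with $\langle Qv_j,v_j\rangle=0$ for all $j$.} \tag{Q}
$$

This condition comes from the theory of correlation matrices. For unit vectors spanning $E$, it says that their Gram matrix is not extreme [4, 6]. Tuples of the form $v_jf^*$ were also studied through tensor norms by Bagchi and Misra [1]. We use none of those results, and claim novelty here only for the direct derivation.

**Theorem 2.**

(a) *If the $v_j$ are unit vectors and the operators $v_jf^*$ are compressions of commuting isometries, then* (Q) *holds.*

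(b) *If* (Q) *holds and the operators $T_j=\lambda_jI+v_jf^*$ are contractions, then both $(T_j)$ and $(T_j^*)$ have commuting isometric coextensions.*

*In particular, for unit vectors $v_j$, the tuple $(v_jf^*)$ has commuting isometric coextensions if and only if* (Q) *holds.*

*Proof of (a).* If the $v_j$ all lie on one complex line, let $Q$ be the projection onto its orthogonal complement in $E$. Otherwise renumber so that $|\langle v_1,v_2\rangle|<1$. Let $S_j$ be the isometries, and define $Q$ by

$$
\langle Qx,y\rangle=\langle S_1x,S_2y\rangle-\langle v_1,v_2\rangle\langle x,y\rangle\qquad(x,y\in E).
$$

As before, $S_kv_j=S_jv_k$, so $\langle S_1v_j,S_2v_j\rangle=\langle S_jv_1,S_jv_2\rangle=\langle v_1,v_2\rangle$. Hence $\langle Qv_j,v_j\rangle=0$ for all $j$, while $\langle Qv_2,v_1\rangle=1-|\langle v_1,v_2\rangle|^2\ne0$.

*Proof of (b).* The construction uses Möbius maps and a shift of multiplicity two, as in [2, §4]. Diagonalizing $Q$ makes commutativity automatic.

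**Step 1: diagonal form.** Replacing $Q$ by its real or imaginary part, we may assume that it is nonzero and self-adjoint. Choose orthonormal coordinates on $E$ in which $Q=\operatorname{diag}(q_1,q_2)$.

Suppose $v_j=(v_{j1},v_{j2})\neq0$. The numbers $t_k=|v_{jk}|^2/\|v_j\|^2$ satisfy

$$
t_1+t_2=1,\qquad q_1t_1+q_2t_2=0 .
$$

Since $Q\ne0$, these equations force $q_1\neq q_2$. They therefore determine $t_1,t_2$ independently of $j$. With the unit vector $u=(\sqrt{t_1},\sqrt{t_2})$, we can write

$$
v_j=D_ju\qquad(j=1,\dots,n),
$$

where $D_j$ is diagonal and its diagonal entries have modulus $\|v_j\|$. If every $v_j$ is zero, take any unit vector $u$ and $D_j=0$.

**Step 2: inner functions.** We have $\|v_j\|\le1-|\lambda_j|^2$. This is clear if $v_j=0$. Otherwise the restriction of $T_j$ to $\operatorname{span}\{f,v_j\}$ is the contraction

$$
R=\begin{bmatrix}\lambda_j&0\\ \|v_j\|&\lambda_j\end{bmatrix},
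\qquad\text{so}\qquad
0\le\det(I-R^*R)=(1-|\lambda_j|^2)^2-\|v_j\|^2 .
$$

Thus $D_j=(1-|\lambda_j|^2)\operatorname{diag}(a_j,b_j)$ for some $|a_j|,|b_j|\le1$.

Put $m_a(z)=(a+z)/(1+\bar az)$ if $|a|<1$, and $m_a\equiv a$ if $|a|=1$. In both cases $m_a$ maps the closed unit disc into itself, has modulus one on the unit circle $\mathbb T$, and equals $a+(1-|a|^2)z+O(z^2)$. Hence

$$
\Phi_j(z)=\operatorname{diag}\bigl(m_{\lambda_j}(z\,m_{a_j}(z)),\ m_{\lambda_j}(z\,m_{b_j}(z))\bigr)
=\lambda_jI+zD_j+O(z^2)
$$

is holomorphic near the closed disc and unitary on $\mathbb T$.

**Step 3: the dilation.** Let $U_j$ be multiplication by $\Phi_j$ on $L^2(\mathbb T,E)$. These are commuting unitaries, since the $\Phi_j$ are diagonal. Identify $H$ with a subspace of $L^2(\mathbb T,E)$ by the isometry

$$
\alpha f+x\longmapsto\alpha u+zx\qquad(\alpha\in\mathbb C,\ x\in E).
$$

Let $M$ be the closed span of the spaces $z^kE$ for $k\ge2$. It is orthogonal to $H$ and invariant under each $U_j$, and

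$$
U_j(\alpha u+zx)\in\lambda_j(\alpha u+zx)+\alpha zv_j+M .
$$

That is, $U_jh\in T_jh+M$ for $h\in H$. Put $L=(H\oplus M)^\perp$. On $L\oplus H\oplus M$ we then have

$$
U_j=\begin{bmatrix}*&0&0\\ *&T_j&0\\ *&*&*\end{bmatrix}. \tag{2}
$$

The restrictions $U_j|_{H\oplus M}$ are commuting isometric coextensions of the $T_j$. The restrictions $U_j^*|_{H\oplus L}$ are commuting isometric coextensions of the $T_j^*$. $\blacksquare$

**Corollary 3** (Choi–Davidson [2, Theorem 4.3 and Proposition 3.2]). *Let $T_j=\lambda_jI+N_j$, $1\le j\le n$, be commuting contractions on $\mathbb C^3$ with $N_j^2=0$.*

(i) *If $n\le3$, they have commuting isometric coextensions.*

(ii) *For every $n$ and every scalar polynomial $p$, we have $\|p(T_1,\dots,T_n)\|\le\max_{\mathbb T^n}|p|$.*

*Proof.* The range of $N_j$ lies in its kernel, so it has dimension at most one. Each $N_k$ is nilpotent and leaves this range invariant, so $N_kN_j=0$. Thus $\sum_j\operatorname{ran}N_j$ and $\sum_j\operatorname{ran}N_j^*$ are orthogonal, and one of them has dimension at most one.

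Theorem 2(b) covers adjoints, and assertion (ii) is preserved under taking adjoints. We may therefore assume that the second space lies in $\mathbb Cf$ for a unit vector $f$. Then $N_j=v_jf^*$, where $\langle v_j,f\rangle=\operatorname{tr}N_j=0$.

(i) Condition (Q) asks for a nonzero solution of at most three homogeneous linear equations in the four entries of $Q$. So it holds, and Theorem 2(b) applies.

(ii) Since all products $N_kN_j$ vanish,

$$
p(T)=p(\lambda)I+yf^*,\qquad y=\sum_j\partial_jp(\lambda)\,v_j .
$$

Choose a unit vector $e\perp f$ with $y\in\mathbb Ce$. Put $v_j'=\langle v_j,e\rangle e$ and $T_j'=\lambda_jI+v_j'f^*$, so that $p(T')=p(T)$. Each $T_j'$ is a contraction, being the direct sum of the compression of $T_j$ to $\operatorname{span}\{f,e\}$ and the scalar $\lambda_j$.

The $v_j'$ lie on one line, so they satisfy (Q). By (2) applied to $T'$, the operator $p(T')$ is a compression of multiplication by $p(\Phi_1,\dots,\Phi_n)$. On $\mathbb T$ this is a diagonal matrix whose diagonal entries are values of $p$ on $\mathbb T^n$. The inequality follows. $\blacksquare$

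In particular, the matrices of Theorem 1 satisfy the scalar von Neumann inequality, and any three of them dilate. Knese [5], using work of Kosiński, has since proved the scalar inequality for all tuples of commuting $3\times3$ contractions. We do not address the question, left open in [2], of whether every triple of commuting $3\times3$ contractions dilates.
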